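# The Closing Time of the Wilson Loop Gap, Spectral Shocks and Painlevé IV

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the area $T_N$ at which a growing Wilson loop of two-dimensional Yang–Mills theory first acquires the eigenvalue $-1$. This is the Durhuus–Olesen transition as seen in a single field configuration. For both U($N$) and SU($N$), we prove that $\sqrt{3N/32}\,(4-T_N)$ converges in law. The limit is a Painlevé IV distribution, that of the largest eigenvalue of the Gaussian unitary ensemble continued to matrix size $1/2$. Next, we show that the same law governs any gap of any initial spectrum, under a Lindeberg condition. Finally, we obtain the large deviations of $T_N$ for U($N$). Beyond the transition, their exponent is the time integral of the squared height of the Burgers shock.

## 1. Introduction

When the number $N$ of colors is large [1], the spectrum of a Wilson loop undergoes a transition as the loop grows. The two-dimensional case is the best understood. For nested simple loops with a common base point, the Wilson matrix is a Brownian motion on the gauge group, whose time $t$ is the enclosed area in units of the 't Hooft coupling [2]. For U($N$),

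$$dU_t=iU_t\,dH_t-\tfrac12U_t\,dt,\qquad U_0=1,\tag{1}$$

where $H_t$ is a Hermitian Brownian motion with $\mathbb E|(H_t)_{jk}|^2=t/N$. The limiting density $\rho(\theta,t)$ of eigenangles has a gap around $\theta=\pi$ for $t<4$ and none for $t>4$ [3, 4].

Blaizot and Nowak [5] interpreted this transition as the birth of a shock in a Burgers equation with viscosity $1/2N$. The viscid equation follows from the heat equations obeyed by the averages of $\det(z-U_t)$ and of its inverse [6]. Near the shock, the first average becomes the Pearcey integral of Narayanan and Neuberger [7], on scales $N^{-1/2}$ in area and $N^{-3/4}$ in angle. This average is also the Curie–Weiss partition function [8], and its asymptotics on the whole circle were recently derived by Li, Hu and Wang [9]. For the eigenvalues themselves, Liechty and Wang [10] found the Pearcey process in the related model of Brownian bridges on a circle. Collins, Dahlqvist and Kemp [11] proved convergence of the spectral edges of (1), and Adhikari and Landon [12] proved their rigidity almost up to the transition.

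These works leave open when the gap closes in a given configuration. We define this moment by

$$T_N=\inf\{t>0:\ \det(1+U_t)=0\}.\tag{2}$$

The best earlier estimate known to us follows from [12]: for every $\delta>0$, $T_N\ge4-N^{-1/2+\delta}$ with overwhelming probability. Here we find the limit law and both tails. With $D_\nu$ the parabolic cylinder function, set

$$K(x,y)=\frac1{\pi\sqrt2}\,\frac{D_{1/2}(x)D_{-1/2}(y)-D_{-1/2}(x)D_{1/2}(y)}{x-y},\qquad F(s)=\det(1-K)_{L^2(s,\infty)}.\tag{3}$$

We prove three statements.

**(A) Law of the transition.** *$F$ is a probability distribution function. For the groups U($N$) and SU($N$), and every real $s$,*

$$\lim_{N\to\infty}\mathbb P\Big(\sqrt{3N/32}\,(4-T_N)<s\Big)=F(s).\tag{4}$$

**(B) Universality.** *On U($N$), the same law holds for general initial spectra, at the characteristic that runs into the shock.* The precise statement is given in Sect. 2.2.

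**(C) Large deviations.** *Let*

$$\Phi(t)=\max_{a>-\pi^2}\Big[\log\cosh\frac{\sqrt a}2-\frac a{2t}\Big].\tag{5}$$

*For U($N$), fixed $t>4$ and $N\ge2$, there are constants $c_t,C_t>0$ such that*

$$\frac{c_t}{\sqrt N}\,e^{-N\Phi(t)/2}\le\mathbb P(T_N>t)\le C_t\,e^{-N\Phi(t)/2},\qquad \frac{\Phi(t)}2=\frac{\pi^2}4\int_4^t\rho(\pi,u)^2\,du.\tag{6}$$

*For fixed $0<t<4$, $\mathbb P(T_N\le t)\sim A_tN^{-1}e^{-N\Phi(t)}$, with $A_t$ given in (28).*

The determinant (3) is a known special function. With indices $\nu,\nu-1$ and prefactor $1/(\sqrt{2\pi}\,\Gamma(\nu))$, it gives for integer $\nu$ the largest eigenvalue law of the $\nu\times\nu$ Gaussian unitary ensemble [13]. Non-integer $\nu$ was analyzed by Xia, Xu and Zhao [14], and we use their results in Sect. 3.4. Barrier problems for non-colliding paths have been treated in other regimes, for instance in [15, 16]. Our passage from interpolation polynomials to contour integrals follows the method of Brézin–Hikami and Johansson [17], applied here to a kernel in the time variable.

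## 2. Dyson fluid and the closing time

### 2.1. The eigenangles

We now let $U_0$ be any deterministic unitary matrix with eigenangles $-\pi<\alpha_1\le\dots\le\alpha_N<\pi$. The angles $\theta_j(t)$ are followed continuously on the real line, and we write $\tau=t/N$.

For distinct $\alpha_j$, their law on $[0,t]$ is that of independent standard Brownian motions $B_j$ on $[0,\tau]$, started at $\alpha_j$, with the weight [18]

$$\mathbf 1\{B_1<\dots<B_N<B_1+2\pi\ \text{on }[0,\tau]\}\;e^{\tau\sum_kk^2/2}\,\frac{\Delta(B_\tau)}{\Delta(\alpha)}.\tag{7}$$

Here $k$ runs from $-\frac{N-1}2$ to $\frac{N-1}2$ in unit steps, and

$$\Delta(\alpha)=\prod_{j<j'}\sin\frac{\alpha_{j'}-\alpha_j}2\ \propto\ \det[e^{ik\alpha_j}].$$

### 2.2. Characteristics

Let $d_j=\alpha_j-\pi$, and let $d$ range over all the points $d_j+2\pi l$, $l\in\mathbb Z$, with multiplicity. Put $d_*=\min|d|$ and $p_r=\sum_dd^{-r}$, with symmetric summation for $r=1$. Thus

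$$p_1=\sum_j\tfrac12\cot\tfrac{d_j}2,\qquad p_2=\sum_j\frac1{4\sin^2(d_j/2)},$$

so that $|p_1|\le p_2$ and $p_2\ge N/4$. The initial characteristic polynomial is encoded in

$$\psi(\zeta)=\prod_j\frac{\sin((d_j-\zeta)/2)}{\sin(d_j/2)}=e^{-p_1\zeta}\prod_d\Big(1-\frac\zeta d\Big)e^{\zeta/d}.\tag{8}$$

The initial velocity of the Burgers fluid at the angle $\pi+\zeta$ is $\psi'/N\psi=-(p_1+p_2\zeta+p_3\zeta^2+\cdots)/N$. The characteristic issued from $\pi$ therefore has velocity $-p_1/N$ and meets the caustic at time $N/p_2$. As a function of the starting angle in a gap, $p_2$ is strictly convex and diverges at both ends. Each gap thus contains exactly one angle where $p_3=0$, and its characteristic reaches the tip of the caustic. A rotation brings that angle to $\pi$.

We accordingly allow a moving target, and define

$$T=\inf\{t:\ -e^{i\mu t/N}\text{ is an eigenvalue of }U_t\},\qquad\lambda=(2/p_4)^{1/4},\qquad\epsilon=\lambda/d_*.$$

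**Statement (B).** *Let $U_0$ and $\mu\in\mathbb R$ depend on $N$ in such a way that*

$$\epsilon\to0,\qquad\lambda^3p_3\to0,\qquad\lambda(\mu+p_1)\to0.\tag{9}$$

*Then, for every real $s$,*

$$\mathbb P\Big(\frac{\lambda^2}2\Big(\frac NT-p_2\Big)<s\Big)\to F(s).\tag{10}$$

The first condition is of Lindeberg type: no single eigenvalue contributes a finite fraction of $p_4$. Since $p_4\ge N/48$, it holds whenever $d_*\gg N^{-1/4}$. The other two conditions hold exactly on the characteristic just described. No symmetry and no limiting density are required.

For $U_0=1$ and $\mu=0$ we have $p_1=p_3=0$, $p_2=N/4$ and $p_4=N/48$. Then (10) is equivalent to (4) for U($N$).

### 2.3. An exact determinant

Take the $\alpha_j$ distinct. The event $T>t$ means that all the paths in (7) satisfy $|B_j(u)-\mu u|<\pi$ for $u\le\tau$. The constraint $B_N<B_1+2\pi$ is then automatic. The Karlin–McGregor formula [19] and Andréief's identity give

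$$\mathbb P(T>t)=\frac{\det[f_k(\alpha_j)]}{\det[e^{ik\alpha_j}]},\qquad f_k(\alpha)=\mathbb E_\alpha\big[e^{ikB_\tau+k^2\tau/2};\ |B_u-\mu u|<\pi\text{ for }u\le\tau\big].\tag{11}$$

We stop the martingale $e^{ikB_u+k^2u/2}$ at the exit time. Since $e^{-2\pi ik}=(-1)^{N-1}$,

$$f_k(\alpha)=e^{ik\alpha}-\int_0^\tau e^{ik(\pi+\mu u)+k^2u/2}\big[h_+(u,\alpha)+(-1)^{N-1}h_-(u,\alpha)\big]du,$$

where $h_\pm$ are the densities of exit through the upper and lower boundary. Let $\varphi_u(d)=d\,(2\pi u^3)^{-1/2}e^{-d^2/2u}$. The method of images and Girsanov's formula yield

$$h_+(u,\alpha_j)=-e^{\mu d_j-\mu^2u/2}\sum_{l\text{ even}}\varphi_u(d_j+2\pi l),\qquad h_-(u,\alpha_j)=e^{\mu(d_j+2\pi)-\mu^2u/2}\sum_{l\text{ odd}}\varphi_u(d_j+2\pi l).$$

Next we invert the matrix in the denominator of (11). Let $L_j(\theta)=\sum_kc_{jk}e^{ik\theta}$ satisfy $L_j(\alpha_{j'})=\delta_{jj'}$. For every integer $l$, and $d=d_j+2\pi l$,

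$$L_j(\pi+\zeta)=(-1)^{(N-1)l}\,\frac{\psi(\zeta)}{2\psi'(d)\sin((\zeta-d)/2)}.\tag{12}$$

A Gaussian integration gives

$$\sum_kc_{jk}e^{ik(\pi+\mu u)+k^2u/2}=\frac{e^{\mu^2u/2}}{\sqrt{2\pi u}}\int_{\mathbb R}e^{-\eta^2/2u-i\mu\eta}L_j(\pi+i\eta)\,d\eta.$$

In the variable $w=1/u$, the ratio (11) therefore becomes $\det[\delta_{jj'}-\int_{N/t}^\infty a_j(w)b_{j'}(w)\,dw]$, with

$$a_j(w)=\frac1{2\pi}\int_{\mathbb R}e^{-w\eta^2/2-i\mu\eta}L_j(\pi+i\eta)\,d\eta,$$

$$b_j(w)=-\sum_l(-1)^{Nl}\,d\,e^{\mu(d-4\pi\lfloor l/2\rfloor)-wd^2/2}\Big|_{d=d_j+2\pi l}.$$

This is the Fredholm determinant of the finite rank kernel $\sum_ja_j(w)b_j(w')$. By (12), the sum over $j$ is a sum of residues. We arrive at

$$\mathbb P(T>t)=\det(1-\mathcal K)_{L^2(N/t,\infty)},\tag{13}$$

$$\mathcal K(w,w')=\int_{\mathbb R}\frac{d\eta}{2\pi}\,e^{-w\eta^2/2-i\mu\eta}\psi(i\eta)\sum_l(-1)^l\oint_{\Gamma_l}\frac{d\zeta}{2\pi i}\,\frac{\zeta\,e^{-w'\zeta^2/2+\mu(\zeta-4\pi\lfloor l/2\rfloor)}}{2\sin\frac{\zeta-i\eta}2\;\psi(\zeta)}.\tag{14}$$

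The positively oriented contour $\Gamma_l$ lies in the strip $2\pi(l-1)<\operatorname{Re}\zeta<2\pi l$ and encloses the zeros of $\psi$ there.

Both sides of (13) are continuous in the $\alpha_j$. The left side is the probability that the nondegenerate diffusion $e^{-i\mu t/N}U_t$ stays in an open set. On the right, fixed thin rectangles $\Gamma_l$ give $|\mathcal K|\le Ce^{-cw'}$ locally uniformly, and Hadamard's inequality dominates the Fredholm series. Hence (13) also holds for coinciding angles.

## 3. Solution in the vicinity of the shock

In this section we prove (B). We fix $s$, assume (9), and take $N$ large.

### 3.1. Scaling variables

Since $d_*\le\pi$ and $p_2\ge d_*^2p_4$, we have

$$\lambda\to0,\qquad\lambda^2p_2\ge2/\epsilon^2\to\infty.\tag{15}$$

Set $\zeta=\lambda z$, $\eta=\lambda q$, $w=p_2+2x/\lambda^2$ and $w'=p_2+2y/\lambda^2$. The probability in (10) is then the Fredholm determinant on $(s,\infty)$ of

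$$\mathcal K_N(x,y)=\int_{\mathbb R}\frac{dq}\pi\,e^{-xq^2}\Psi(iq)\sum_l(-1)^le^{-4\pi\mu\lfloor l/2\rfloor}\oint_{\Gamma_l/\lambda}\frac{dz}{2\pi i}\,\frac{ze^{-yz^2}}{\Psi(z)}\,\frac\lambda{2\sin\frac{\lambda(z-iq)}2}.\tag{16}$$

Here, with $\hat d=d/\lambda$,

$$\Psi(z)=e^{-\lambda(\mu+p_1)z}\,\Psi_0(z),\qquad\Psi_0(z)=\prod_d\Big(1-\frac z{\hat d}\Big)e^{z/\hat d+z^2/2\hat d^2}.$$

We have $\sum_d\hat d^{-4}=2$ and $|\hat d|\ge1/\epsilon$. Expanding the logarithm and using (9), we get $\Psi(z)\to e^{-z^4/2}$ uniformly on compact sets.

Two global bounds are needed. On the imaginary axis, the inequality $\log(1+v)-v\le-v^2/(2+2v)$, $v\ge0$, gives

$$|\Psi(iq)|\le\exp\Big(-\frac{q^4}{2(1+\epsilon^2q^2)}\Big).\tag{17}$$

On the four rays $z=\pm re^{\pm i\pi/6}$, the number $z^3$ is purely imaginary. Every eigenvalue then contributes with the same sign, on whichever side of the gap it lies:

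$$\partial_r\log|\Psi_0(z)|=\frac1r\operatorname{Re}\sum_d\frac{z^3}{\hat d^2(z-\hat d)}=\frac{r^3}2\sum_d\frac1{\hat d^2|z-\hat d|^2}\ge\frac{r^3}{(1+\epsilon r)^2}.$$

Integrating along the ray,

$$|\Psi(z)|^{-1}\le\exp\Big(r-\frac{r^4}{4(1+\epsilon r)^2}\Big).\tag{18}$$

For any fixed $R$ and large $N$, (17) and (18) are at most $C_Re^{-Rq^2}$ and $C_Re^{-Rr^2}$.

### 3.2. The contours

We take for $\Gamma_l$ the boundary of the trapezoid

$$|\operatorname{Im}\zeta|\le|\operatorname{Re}\zeta|/\sqrt3,\qquad2\pi(l-1)+\lambda\le\operatorname{Re}\zeta\le2\pi l-\lambda.$$

It encloses the required zeros because $\lambda<d_*$. On it, $\operatorname{Re}\zeta^2\ge\frac23(\operatorname{Re}\zeta)^2$ and $|\sin\frac{\zeta-i\eta}2|\ge\lambda/\pi$. The *near part* of the contours consists of $\Gamma_0$ and $\Gamma_1$ without their outer vertical sides. The remainder is the *far part*. Let $x,y\ge s$.

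On the far part, $(\operatorname{Re}\zeta)^2\ge39$. Its slanted sides have $|\operatorname{Im}\zeta|>2$, so (8) gives $|\psi|\ge(\sinh1)^N\ge1$. On its vertical sides, $|\psi|$ increases with $|\operatorname{Im}\zeta|$ and is $2\pi$-periodic, so

$$|\psi(\zeta)|\ge\min_\pm|\psi(\pm\lambda)|=e^{-o(p_2)}.$$

Moreover, $|\operatorname{Re}\zeta-4\pi\lfloor l/2\rfloor|\le2\pi$. By (9) and (15), $|\mu|\le(1+o(1))p_2$ and $w'\ge(1-o(1))p_2$. Hence

$$\bigg|\frac{e^{-w'\zeta^2/2+\mu(\zeta-4\pi\lfloor l/2\rfloor)}}{\psi(\zeta)}\bigg|\le e^{(2\pi+o(1))p_2-w'(\operatorname{Re}\zeta)^2/3}\le e^{-w'(\operatorname{Re}\zeta)^2/8}.$$

Summing over $l$ and using (17), the far part of $\mathcal K_N$ is at most $C\lambda^{-2}e^{-4w'}$. By (15), this is $o(1)\,e^{-(y-s)}$.

On the near part, $\operatorname{Re}z^2\ge2/3$, and therefore

$$|e^{-xq^2-yz^2}|\le e^{|s|(q^2+|z|^2)}\,e^{-2(y-s)/3}.$$

The last factor of (16) is bounded by $\pi/2$ and tends to $1/(z-iq)$. The bounds (17) and (18), with the uniform convergence of $\Psi$ on the two inner vertical sides, allow dominated convergence.

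Thus $\mathcal K_N$ converges pointwise to a kernel $\mathcal K_\infty$, and $|\mathcal K_N(x,y)|\le C_se^{-2(y-s)/3}$. By Hadamard's inequality, the Fredholm determinants converge.

### 3.3. The limiting kernel

Let $\gamma$ run from $\infty e^{-i\pi/6}$ to $\infty e^{i\pi/6}$, through the vertical segment $\operatorname{Re}z=1$. Substituting $z\to-z$ in the term $l=0$ and adding the term $l=1$, we find

$$\mathcal K_\infty(x,y)=\int_{\mathbb R}\frac{dq}\pi\int_\gamma\frac{dz}{2\pi i}\,\frac{2z^2}{z^2+q^2}\,e^{-q^4/2-xq^2+z^4/2-yz^2}.$$

The exponents are those of the Pearcey integral, but only $a=z^2$ and $b=q^2$ occur. Writing $1/(a+b)=\int_0^\infty e^{-r(a+b)}dr$, we obtain

$$\mathcal K_\infty(x,y)=\frac1\pi\int_0^\infty dr\int_0^\infty b^{-1/2}e^{-b^2/2-(x+r)b}\,db\int_{1+i\mathbb R}a^{1/2}e^{a^2/2-(y+r)a}\,\frac{da}{2\pi i}.$$

Define $f_\nu(x)=e^{x^2/4}D_\nu(x)$ and $g_\nu(y)=e^{-y^2/4}D_\nu(y)$. The two inner integrals equal $\sqrt\pi\,f_{-1/2}(x+r)$ and $g_{1/2}(y+r)/\sqrt{2\pi}$ [20, §12.5].

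The relations $D_\nu'=-\frac x2D_\nu+\nu D_{\nu-1}$ and $D_{\nu-1}'=\frac x2D_{\nu-1}-D_\nu$ imply

$$(\partial_x+\partial_y)\big[f_{1/2}(x)g_{-1/2}(y)-f_{-1/2}(x)g_{1/2}(y)\big]=-(x-y)f_{-1/2}(x)g_{1/2}(y).$$

The $r$ integral can thus be done, and $\mathcal K_\infty(x,y)=e^{(x^2-y^2)/4}K(x,y)$. The conjugating factor drops out of every term of the Fredholm series. This proves (10).

### 3.4. Painlevé IV and the tails

It remains to check that no probability escapes to infinity. The function $F$ is entire and tends to $1$ at $+\infty$. By (10) it is nonnegative and nondecreasing. A real zero would make it vanish on a half-line, so $F>0$ and $\sigma=F'/F$ is well defined.

The determinantal theorem of [14, Sect. 1.1], with $\nu=1/2$ and their variable $x=s/\sqrt2$, states that

$$(\sigma'')^2=(s\sigma'-\sigma)^2-4(\sigma')^2\big(\sigma'+\tfrac12\big),\qquad\sigma(s)\sim\frac{D_{-1/2}(s)^2}{\pi\sqrt2}\quad(s\to+\infty).\tag{19}$$

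It is also shown there that $\sqrt2\,\sigma=(q-\mathcal H)/2$, where $q(x)$ is a Clarkson–McLeod solution of Painlevé IV and $\mathcal H(x)$ its Hamiltonian. For the kernel (3), the parameters of [14] are $\alpha=0$ and $\kappa=1/\pi$. This is exactly their critical value $\kappa^*$, for which they prove $q=-2x+O(1/x)$ and $\mathcal H=O(1/x)$ as $x\to-\infty$. Consequently

$$1-F(s)\sim\frac{e^{-s^2/2}}{\pi\sqrt2\,s^2}\quad(s\to+\infty),\qquad\log F(s)=-\frac{s^2}4+O(\log|s|)\quad(s\to-\infty).\tag{20}$$

So $F$ is a distribution function, and (A) is proved for U($N$).

## 4. Specific study of SU($N$)

Let $U_0=1$. The sum $\beta_t=\sum_j\theta_j(t)$ is a standard Brownian motion, and $e^{-i\beta_t/N}U_t$ is the Brownian motion on SU($N$). Its angles differ from the $\theta_j$ by $\beta_t/N$. We show by convexity that so small a displacement has no effect on (4).

Fix $s$, put $t=4-s\sqrt{32/(3N)}$, and define

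$$W(a,b)=\mathbb P\big(-\pi+a<\theta_1\ \text{and}\ \theta_N<\pi-b\ \text{on }[0,t]\big).$$

The weight (7) is a log-concave function of the path. The law of the angles is therefore log-concave, and remains so in the weak limit $\alpha\to0$ [21]. Hence $W$ is log-concave on $\mathbb R^2$. It is also symmetric, and nonincreasing in each argument.

For $a=o(N^{-3/4})$, the initial matrix $e^{-ia}$ has $p_1,p_3=O(N|a|)$, $p_2=N/4+O(Na^2)$ and $p_4\sim N/48$. Statement (B) with $\mu=0$ then gives $W(a,-a)\to F(s)>0$.

Let $\delta=N^{-4/5}$ and fix an integer $m>1/F(s)$. Consider the $m$ events that define $W(2j\delta,-2j\delta)$, $1\le j\le m$. Their probabilities add up in the limit to more than $1$. By Bonferroni's inequality, two of them, with indices $j'<j$, intersect with probability at least some $c>0$ independent of $N$. This says that $W(2j\delta,-2j'\delta)\ge c$. Symmetry, log-concavity and monotonicity give $W(\delta,\delta)\ge c$.

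The function $g(a)=\log W(a,a)$ is concave, nonincreasing and nonpositive. For $\delta'=N^{-9/10}$ it follows that

$$0\le g(-\delta')-g(0)\le g(0)-g(\delta')\le\frac{\delta'}\delta\log\frac1c\to0.$$

Thus $W(\delta',\delta')$ and $W(-\delta',-\delta')$ both tend to $F(s)$. With probability tending to $1$, $|\beta|/N\le\delta'$ on $[0,t]$. The probability that $T_N>t$ for SU($N$) therefore lies between these two numbers, up to $o(1)$. This completes the proof of (A).

## 5. Large deviations and the height of the shock

We return to U($N$), with $\mu=0$. We first bound $\mathbb P(T_N>t)$, for all $N$ and $t$, by two one-dimensional integrals of the Cole–Hopf type met in [5, 6].

### 5.1. Reduction to the half circle

Let $n=\lceil N/2\rceil$. Start from the symmetric angles $\pm(\pi-\zeta_j)$, with $0<\zeta_1<\dots<\zeta_n$. For even $N$ we take $\zeta_n<\pi$. For odd $N$ we take $\zeta_n=\pi$ and count this angle once.

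Both determinants in (11) split into an even and an odd block, a familiar factorization (compare [10]). One block consists of Dirichlet eigenfunctions of $(-\pi,\pi)$, namely the cosines for even $N$ and the sines for odd $N$. It contributes the factor $1$. In terms of the distance $\xi$ to $\pm\pi$, the other block consists of the $n$ functions $\pm\cos k\xi$ with $k\ge0$.

Let $G_\tau$ be the heat kernel on $(0,\pi)$, absorbed at $0$, and absorbed or reflected at $\pi$ according as $N$ is even or odd. Its eigenfunctions are $\sin m\xi$, with $m>0$ and $m\in N/2+\mathbb Z$. Let $M=\{m_0,m_0+1,\dots,N/2\}$ be the set of the $n$ lowest frequencies; these are the numbers $k+\frac12$ with $k\ge0$. For any set $M'$ of $n$ frequencies, write $S_{M'}(\xi)=\det[\sin m\xi_j]_{m\in M'}$. On ordered $n$-tuples we define

$$\mathbb Q(d\xi)=e^{\tau\sum_Mm^2/2}\,\frac{S_M(\xi)}{S_M(\zeta)}\,\det[G_\tau(\zeta_j,\xi_{j'})]\,d\xi.$$

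This measure is nonnegative by [19]. Andréief's identity gives

$$\mathbb Q\Big[\frac{S_{M'}}{S_M}\Big]=e^{-\tau(\sum_{M'}m^2-\sum_Mm^2)/2}\,\frac{S_{M'}(\zeta)}{S_M(\zeta)},\tag{21}$$

so in particular $\mathbb Q$ is a probability measure.

The ratio $\sin m\xi/\sin m_0\xi$ is a polynomial of degree $m-m_0$ in $\cos\xi$, and the same holds for the cosines. By the Vandermonde formula,

$$\frac{S_M(\xi)}{\det[\cos k\xi_j]}\propto X(\xi)^{1/2},\qquad X(\xi)=\prod_j\sin^2\frac{\xi_j}2.$$

Since $\sum_Mm^2-\sum_{k\ge0}k^2=N(N+1)/8$, formula (11) becomes

$$\mathbb P(T>t)=e^{-(N+1)t/16}\,X(\zeta)^{1/2}\;\mathbb Q[X^{-1/2}].\tag{22}$$

Jensen's inequality gives $\mathbb Q[X]^{-1/2}\le\mathbb Q[X^{-1/2}]\le\mathbb Q[X^{-1}]^{1/2}$. Both outer terms can be computed.

### 5.2. Two heat equations

Consider first

$$A(y,\xi)=\sinh(m_0y)\prod_j(\cosh y-\cos\xi_j).$$

Up to a constant, $AS_M$ is the determinant of the functions $\sin m\xi$, $m\in M\cup\{N/2+1\}$, at the points $\xi_1,\dots,\xi_n,iy$. Expanding along the entries $\sinh my$ and applying (21), we get

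$$\mathbb Q[A(y,\cdot)]=e^{-\tau(N+2)^2/8}\;e^{\tau\partial_y^2/2}A(y,\zeta).$$

We differentiate at $y=0$ and let all $\zeta_j\to\pi$. In this limit $A(y,\zeta)\to2^{n+1}m_0\sinh\frac y2\cosh^{N+1}\frac y2$, for either parity of $N$. Hence $\mathbb Q[X]\to e^{-\tau(N+2)^2/8}Z_+$, where

$$Z_+=\frac{2N}t\sqrt{\frac N{2\pi t}}\int_{\mathbb R}y\sinh\frac y2\,\cosh^{N+1}\frac y2\;e^{-Ny^2/2t}\,dy.\tag{23}$$

For the inverse we use, for $\operatorname{Re}y>0$,

$$\sum_{m\ge m_0}e^{-my}\sin m\xi=\frac{\chi(y)\sin m_0\xi}{\cosh y-\cos\xi},$$

where $\chi=\frac12$ for even $N$ and $\chi=\cosh\frac y2$ for odd $N$. Insert this function in place of $\sin(N\xi/2)$ in $S_M$. The terms $m<N/2$ drop out, and the Cauchy–Vandermonde formula gives

$$B(y,\xi):=\frac{\chi(y)}{\prod_j(\cosh y-\cos\xi_j)}=\sum_{m\ge N/2}B_m(\xi)\,e^{-my}.$$

Here $B_m$ is a fixed multiple of $S_{M'}/S_M$, and $M'$ is $M$ with $N/2$ replaced by $m$. The products $B_mS_M$ are uniformly bounded, so (21) applies term by term. Letting $y\downarrow0$, by monotone convergence,

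$$2^{-n}\chi(0)\,\mathbb Q[X^{-1}]=e^{\tau N^2/8}\sum_mB_m(\zeta)e^{-\tau m^2/2}=\frac{e^{\tau N^2/8}}{i\sqrt{2\pi\tau}}\int_{1+i\mathbb R}e^{y^2/2\tau}B(y,\zeta)\,dy.$$

As $\zeta_j\to\pi$, $B(y,\zeta)\to2^{-n}\chi(0)\cosh^{-N}\frac y2$. Hence $\mathbb Q[X^{-1}]\to e^{Nt/8}Z_-$, where

$$Z_-=\frac1i\sqrt{\frac N{2\pi t}}\int_{1+i\mathbb R}\cosh^{-N}\frac y2\;e^{Ny^2/2t}\,dy.\tag{24}$$

The left side of (22) is continuous in the initial angles. We conclude that, for all $N\ge1$ and $t>0$,

$$e^{3t/16}\,Z_+^{-1/2}\le\mathbb P(T_N>t)\le e^{-t/16}\,Z_-^{1/2}.\tag{25}$$

### 5.3. The gapless phase

The product formula

$$\cosh\frac{\sqrt a}2=\prod_{j\ge0}\Big(1+\frac a{(2j+1)^2\pi^2}\Big)\tag{26}$$

shows that the function maximized in (5) has a strictly negative second derivative. Its slope at $a=0$ is $\frac18-\frac1{2t}$, so its maximizer $a_t$ has the sign of $t-4$.

Let $t>4$. The exponent in (23) has nondegenerate maxima at $y=\pm\sqrt{a_t}$, and Laplace's method gives $Z_+\le C_tNe^{N\Phi(t)}$.

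In (24) the poles lie on the imaginary axis, and we move the contour to the hyperbola $y^2=a_t+ir$, $r\in\mathbb R$. There the Gaussian factor has constant modulus, while every factor of (26) increases in modulus with $|r|$. Keeping the increase of the first factor only, we find for $N\ge2$

$$Z_-\le\sqrt{\frac N{2\pi t}}\;e^{-N\Phi(t)}\int_{\mathbb R}\Big(1+\frac{r^2}{(\pi^2+a_t)^2}\Big)^{-N/2}\frac{dr}{2\sqrt{a_t}}\le C_te^{-N\Phi(t)}.$$

Together with (25), this proves the bounds in (6).

The number $y=\sqrt{a_t}$ is the positive root of $y=\frac t2\tanh\frac y2$. This is the equation for the characteristics that enter the shock, and $\rho(\pi,t)=y/\pi t$ [4, 5]. Therefore

$$\Phi'(t)=\frac{a_t}{2t^2}=\frac{\pi^2}2\,\rho(\pi,t)^2.\tag{27}$$

Since $\Phi(4)=0$, the second part of (6) follows. The real Burgers field of [5] jumps by $2\pi\rho(\pi,t)$ across the shock, so the exponent $\Phi/2$ is one sixteenth of the time integral of the squared jump.

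### 5.4. The gapped phase

Let $t<4$ and $\zeta_t=\sqrt{-a_t}\in(0,\pi)$. We use (14) with $\psi(\zeta)=\cos^N(\zeta/2)$, and take for $\Gamma_l$ the boundary of the region

$$\operatorname{Re}\zeta^2\ge\zeta_t^2,\qquad2\pi(l-1)+\zeta_t/2\le\operatorname{Re}\zeta\le2\pi l-\zeta_t/2.$$

On the hyperbolic sides, (26) gives $|\cos(\zeta/2)|\ge\cos(\zeta_t/2)$. On the vertical sides, $|\cos(\zeta/2)|\ge\cos(\zeta_t/4)$. Thus $|e^{-\zeta^2/2t}/\cos(\zeta/2)|$ reaches its maximum $e^{-\Phi(t)}$ only at the saddle points $\pm\zeta_t$, and it decays exponentially as $|\zeta|\to\infty$ along the contours.

Put $w=N/t+x$ and $w'=N/t+y$, with $x,y\ge0$, and set

$$\kappa_1=\frac1t-\frac14>0,\qquad\kappa_2=\frac1{4\cos^2(\zeta_t/2)}-\frac1t>0.$$

The $\eta$ integral concentrates at $0$, because $e^{-w\eta^2/2}\cosh^N(\eta/2)\le e^{-N\kappa_1\eta^2/2}$. Laplace's method in both variables gives

$$Ne^{N\Phi(t)}\,\mathcal K(w,w')\to\frac{\zeta_t\,e^{-y\zeta_t^2/2}}{2\pi\sin(\zeta_t/2)\sqrt{\kappa_1\kappa_2}},$$

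and the left side is bounded in modulus by $C_te^{-y\zeta_t^2/2}$. By Hadamard's inequality, the terms of order two and higher in the Fredholm series (13) add up to $O(e^{-2N\Phi(t)})$. The trace therefore dominates, and

$$\mathbb P(T_N\le t)\sim\frac{A_t}N\,e^{-N\Phi(t)},\qquad A_t=\frac1{\pi\zeta_t\sin(\zeta_t/2)\sqrt{\kappa_1\kappa_2}}.\tag{28}$$

This completes the proof of (C).

Near the transition, $\Phi(t)=\frac3{64}(t-4)^2+O(|t-4|^3)$, so that $N\Phi\simeq s^2/2$ in the variable of (4). The exponents $N\Phi$ and $N\Phi/2$ thus reproduce the two tails (20). This is an independent check, since Sect. 5 makes no use of Painlevé theory.

## 6. Outlook

The shock picture of [5] identified the window $N^{-1/2}$ in which the averaged spectrum changes. We have found the distribution of the closing time inside that window, shown that it does not depend on the initial spectrum, and related its late tail to the height of the shock. The rate function is $\Phi$ before the transition and $\Phi/2$ after it, so its second derivative jumps at $t=4$.

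Some questions remain open. The bounds (6) fix the prefactor of the late tail only to within a factor $\sqrt N$, and we have not extended (C) to SU($N$). All our results concern two dimensions. The closing time can, however, be defined for nested, suitably smeared loops in any dimension. If the universality conjectured in [7] extends to this observable, its fluctuations in three and four dimensions should also follow (3), with only a location and a scale to be fitted.
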